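\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the sharp eigenvalue bounds for triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The first Dirichlet eigenvalue of a triangle with perimeter $L$ and area $A$ lies between
$\pi^2L^2/(16A^2)$ and $\pi^2L^2/(9A^2)$, and both constants are sharp. We give a short,
self-contained proof. The upper bound comes from a single test function, obtained by
stretching the ground state of the equilateral triangle separately on six right triangles.
Its Rayleigh quotient falls below the bound by a sum of three squares, and no integral has
to be evaluated.
\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the main theorem of Siudeja's paper \cite{S}.

\begin{thm}\label{main}
For every planar triangle $T$ with perimeter $L$ and area $A$, the lowest Dirichlet
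eigenvalue $\lambda_T$ of the Laplacian obeys
\begin{gather}\label{bounds}
  \frac{\pi^2L^2}{16A^2}\leq\lambda_T\leq\frac{\pi^2L^2}{9A^2}.
\end{gather}
Neither constant can be improved. The upper bound is attained exactly by the equilateral
triangles.
\end{thm}

The lower bound is due to Makai \cite{M} and holds for all convex domains. For triangles it
coincides with Hersch's bound in terms of the inradius \cite{H}. A two-term refinement,
conjectured in \cite{S}, was recently obtained with computer assistance by Endo, Liu and
Mariano \cite{ELM}.

The difficulty lies in the upper bound, which says that the equilateral triangle has the
largest eigenvalue among triangles of given inradius. Freitas \cite{F} conjectured it in the
form (\ref{bounds}). The proof in \cite{S} separates triangles into four classes. Three are
treated by computer algebra, using combinations of four test functions, and the fourth by
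estimates for zeros of Bessel functions. Solynin and Zalgaller \cite{SZ} later pointed out
that the inequality is a case of an earlier theorem of Solynin \cite{So} on $n$-gons, which
they extended to curvilinear polygons. That approach needs no computer, but it rests on
Dubinin's dissymmetrization \cite{D}. There one cuts the regular polygon into sectors and
rotates them, and one has to construct a system of cuts and rotations, depending on the given
polygon, for which the sectors fit together with matching values and stay inside that polygon.

Our proof needs neither a rearrangement nor a division into classes. We use the Rayleigh
principle
\begin{gather}\label{ray}
  \lambda_T=\inf_{0\neq\psi\in H^1_0(T)}\frac{\int_T|\nabla\psi|^2}{\int_T\psi^2}.
\end{gather}
Every triangle consists of six right triangles meeting at the incenter. Each is a sixth of
the equilateral triangle with the same inradius, stretched parallel to the outer side. We let
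the equilateral eigenfunction stretch with the pieces. The derivative normal to the outer
side then contributes to (\ref{ray}) exactly as it did before, and Heron's formula shows that
the contribution of the parallel derivative cannot increase.

The ingredients are known. Transplanting by a linear map is a classical device \cite{PS},
applied to the equilateral eigenfunction in \cite{F,S}; stretches along coordinate axes are
used to compare isosceles triangles in \cite{LS}. In \cite{F,S} each map is affine on the
whole triangle, while ours is only piecewise affine. The cut at the incenter is also standard.
For instance, Gui, Hu and Li \cite{GHL} use it for the torsion of tangential polygons, dropping
the matching conditions between the pieces, whereas our test function keeps them. We are not
aware of an earlier proof of the upper bound that combines the two devices. No novelty is
claimed for the proofs of the lower bound and of its sharpness, which are included for
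completeness.

Section 2 describes the six pieces and the equilateral eigenfunction. The upper bound is
proved in Section 3, and the lower bound in Section 4.

\section{Notation and the equilateral eigenfunction}

The inradius of $T$ is $2A/L$. All three terms of (\ref{bounds}) scale in the same way, so we
may take the inradius to be $1$. The claim is then
\begin{gather*}
  \frac{\pi^2}{4}\leq\lambda_T\leq\frac{4\pi^2}{9}.
\end{gather*}

Let $t_1,t_2,t_3$ be the lengths of the tangents from the vertices to the incircle. The sides
of $T$ have lengths $t_1+t_2$, $t_2+t_3$ and $t_3+t_1$, so $A=L/2=t_1+t_2+t_3$. Heron's formula
reads $A^2=At_1t_2t_3$, hence also $A=t_1t_2t_3$. It follows that
\begin{gather}\label{key}
  A-\sum_{i=1}^3\frac{3}{t_i}
  =\frac{(t_1+t_2+t_3)^2-3(t_1t_2+t_2t_3+t_3t_1)}{A}=\frac{Q}{2A},
\end{gather}
where
\begin{gather*}
  Q=(t_1-t_2)^2+(t_2-t_3)^2+(t_3-t_1)^2.
\end{gather*}

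Join the incenter to the three vertices and to the three points of tangency. This cuts $T$
into six right triangles, which we call \emph{pieces}. On each piece we use the Cartesian
coordinates in which the incenter is $(0,0)$, the point of tangency is $(1,0)$ and the vertex
of $T$ is $(1,t_i)$. In these coordinates the piece is $R_{t_i}$, where
\begin{gather*}
  R_t=\{(x,y):0<x<1,\ 0<y<tx\}.
\end{gather*}
There are two pieces for each $i$, and the six sides $x=1$ make up $\partial T$.

Now let $E$ be the equilateral triangle of inradius $1$, for which $t_1=t_2=t_3=\sqrt3$. The
distances $d_1,d_2,d_3$ from a point of $E$ to the sides are affine functions with gradients
of length $1$, and $d_1+d_2+d_3=3$. Lam\'e's eigenfunction (see \cite{Mc}) is
\begin{gather*}
  f=\sum_{i=1}^3\sin\frac{2\pi d_i}{3}=4\prod_{i=1}^3\sin\frac{\pi d_i}{3}.
\end{gather*}
The two expressions agree because the angles $\pi d_i/3$ add up to $\pi$. The sum shows that
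$-\Delta f=(4\pi^2/9)f$. The product shows that $f$ is positive in $E$ and zero on
$\partial E$. Thus $f$ is the first eigenfunction and $\lambda_E=4\pi^2/9$.

In the coordinates of any piece of $E$, the three distances are $1-x$ and
$1+x/2\pm\sqrt3y/2$. So $f$ is given on all six pieces by the same formula,
\begin{gather}\label{f}
  f(x,y)=\sin\frac{2\pi(1-x)}{3}+2\sin\frac{\pi(2+x)}{3}\cos\frac{\pi y}{\sqrt3}.
\end{gather}
Put
\begin{gather*}
  M=\int_{R_{\sqrt3}}f^2,\qquad X=\int_{R_{\sqrt3}}f_x^2,\qquad Y=\int_{R_{\sqrt3}}f_y^2.
\end{gather*}
We will not need the values of these integrals. Green's formula
$\int_E|\nabla f|^2=\lambda_E\int_Ef^2$ gives
\begin{gather}\label{green}
  \frac{X+Y}{M}=\frac{4\pi^2}{9}.
\end{gather}

\section{Upper bound: $\lambda_T\leq4\pi^2/9$}

Define $\psi$ on $T$ by setting, on each piece $R_{t_i}$,
\begin{gather*}
  \psi(x,y)=f\Bigl(x,\frac{\sqrt3\,y}{t_i}\Bigr).
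\end{gather*}
Two neighboring pieces share either the leg $y=0$ or the hypotenuse $y=t_ix$, and their
coordinates agree along the shared side. Both formulas give $f(x,0)$ on a shared leg, and both
give $f(x,\sqrt3x)$ on a shared hypotenuse. Hence $\psi$ is continuous and piecewise smooth.
It vanishes on $\partial T$, where $x=1$, so $\psi\in H^1_0(T)$.

Changing the variable $y$ to $\sqrt3y/t_i$, we find
\begin{gather*}
  \int_{R_{t_i}}\psi^2=\frac{1}{\sqrt3}\,t_iM,\qquad
  \int_{R_{t_i}}|\nabla\psi|^2=\frac{1}{\sqrt3}\Bigl(t_iX+\frac{3}{t_i}Y\Bigr).
\end{gather*}
Add over the six pieces and recall that $t_1+t_2+t_3=A$. By (\ref{ray}), (\ref{key}) and
(\ref{green}),
\begin{gather}\label{upper}
  \lambda_T\leq\frac{AX+\bigl(\sum_i3/t_i\bigr)Y}{AM}
  =\frac{4\pi^2}{9}-\frac{Y}{2M}\cdot\frac{Q}{A^2}.
\end{gather}
Since $Q\geq0$, the upper bound follows.

Equality holds for $E$, so the constant $9$ is sharp. For every other triangle the bound is
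strict. Indeed $Q>0$ for such a triangle, and $Y>0$ because the function (\ref{f}) depends
on $y$.

We remark that (\ref{upper}) says a little more than Theorem \ref{main}. Up to sign, the
differences of the $t_i$ are the differences of the side lengths $a,b,c$. Undoing the scaling,
we get for every triangle
\begin{gather*}
  \lambda_T\leq\frac{\pi^2L^2}{9A^2}-\kappa\,\frac{(a-b)^2+(b-c)^2+(c-a)^2}{A^2},
\end{gather*}
with the absolute constant $\kappa=Y/(2M)>0$.

\section{Lower bound: $\lambda_T\geq\pi^2/4$}

Here we apply the classical slicing argument (compare \cite{H,M}) to the same six pieces. If a
smooth function $g$ on an interval of length $\ell\leq1$ vanishes at one endpoint, then
\begin{gather}\label{wirt}
  \int(g')^2\geq\frac{\pi^2}{4\ell^2}\int g^2\geq\frac{\pi^2}{4}\int g^2.
\end{gather}
To see this, reflect $g$ evenly about the other endpoint, and use that an interval of length
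$2\ell$ has first Dirichlet eigenvalue $\pi^2/(2\ell)^2$.

Let $u\in C_c^\infty(T)$. In a piece $R_t$, the segment at height $y$ is $y/t<x<1$. Its length
is at most $1$, and $u$ vanishes at its endpoint $x=1$. Applying (\ref{wirt}) to each such
segment and integrating in $y$ gives
\begin{gather*}
  \int_{R_t}|\nabla u|^2\geq\int_{R_t}u_x^2\geq\frac{\pi^2}{4}\int_{R_t}u^2.
\end{gather*}
We add over the pieces. As $C_c^\infty(T)$ is dense in $H^1_0(T)$, the lower bound follows
from (\ref{ray}).

It remains to show that the constant $16$ is sharp. As in \cite{S} we use tall isosceles
triangles, and we no longer normalize the inradius. For $n\geq2$, let $T$ be isosceles with
base $1$ and height $n^2$. Then $A=n^2/2$ and $L>2n^2$, so $A/L<1/4$. The triangle contains a
rectangle of width $1-1/n$ and height $n$, whose first eigenvalue is at least $\lambda_T$.
Therefore
\begin{gather*}
  \frac{\lambda_TA^2}{L^2}\leq\frac{\pi^2}{16}\left(\frac{1}{(1-1/n)^2}+\frac{1}{n^2}\right)
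  \longrightarrow\frac{\pi^2}{16}\qquad\text{as }n\to\infty.
\end{gather*}
So $16$ cannot be replaced by a smaller number, and Theorem \ref{main} is proved.\qed

\end{document}
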